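\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\grd}{\mathrm{grd}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{A Greibach Theorem for Languages of One-Dimensional\\ Vector Addition Systems with States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski and Orlikowski proved that, for every class between the regular languages and the boundedly-ambiguous VASS languages, it is undecidable whether the class contains the language of a given $1$-VASS accepting by states. We extend this to a general principle: a property of $1$-VASS languages which holds for all regular languages and is preserved by left quotients is either always true or undecidable. This is Greibach's theorem for a model with decidable universality, and it becomes false if right quotients are used instead. We also show that some $1$-VASS languages require exponential ambiguity, and others ambiguity of order $n^k$, even from VASSs of any dimension with $\varepsilon$-transitions and reachability acceptance. As a result, for every function $f\ge 1$, the existence of an equivalent VASS of ambiguity $O(f)$ is trivial if $f=2^{\Omega(n)}$ and undecidable otherwise.
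\end{abstract}

\section{Introduction}

Many questions about an infinite-state system become easier when its nondeterminism is limited. Vector Addition Systems with States (VASSs) accepting by states are a good example. Their universality problem drops to exponential space under the assumption of unambiguity~\cite{CFH}, and language equivalence becomes decidable when the number of accepting runs over a word is bounded by a constant~\cite{CH}. One would therefore like to recognise the VASSs which have an equivalent of such a restricted kind.

The known answers are negative. Regularity~\cite{CL} and determinisability~\cite{AY} are undecidable already for one-dimensional VASSs ($1$-VASSs). The existence of a history-deterministic equivalent is undecidable in higher dimensions~\cite{BPT}. The most general result we know of is due to Czerwi\'nski and Orlikowski~\cite[Theorem~1]{CO}. They showed that membership of a $1$-VASS language in a class $\C$ is undecidable whenever $\C$ lies between the regular languages and the languages of boundedly-ambiguous, $\varepsilon$-free VASSs with coverability acceptance. Their theorem does not cover ambiguity growing with the length of the word, reachability acceptance, or classes such as the history-deterministic languages.

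For context-free languages, questions of this kind are settled uniformly by Greibach's theorem~\cite{G68}: every nontrivial property which holds for the regular languages and is preserved by quotients is undecidable. Its proof is a reduction from universality. For VASSs accepting by states universality is decidable~\cite{JEM}, so that proof is not available. In this paper we show that the conclusion nevertheless holds, and we determine how far the ambiguity bound in~\cite{CO} can be raised.

\myparagraph{Our contribution}
Throughout, $\Sigma$ is a fixed alphabet with at least two letters. The left quotients of a language $L$ are the languages $w^{-1}L=\{x\mid wx\in L\}$, and its right quotients are the languages $Lw^{-1}=\{x\mid xw\in L\}$. For a class $\C$ of languages over $\Sigma$, the \emph{$\C$-problem} asks whether $L(A)\in\C$ for a given $1$-VASS $A$ accepting by states.

\begin{theorem}\label{thm:greibach}
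Let $\C$ contain all regular languages. If some $1$-VASS language is not a left quotient of any language in $\C$, then the $\C$-problem is undecidable. In particular, if $\C$ is closed under left quotients, then the $\C$-problem is decidable if and only if $\C$ contains all $1$-VASS languages.
\end{theorem}

Thus a single separating language is enough for undecidability. We construct such languages for every polynomial degree of ambiguity and for exponential ambiguity. Our lower bounds hold for \emph{general VASSs}, which may have any dimension, $\varepsilon$-transitions, and either coverability or reachability acceptance. The ambiguity of a VASS is the largest number of accepting runs over a word of length at most $n$, seen as a function of $n$.

\begin{theorem}\label{thm:amb}
Let $\C$ contain all regular languages.
\begin{enumerate}
\item If every language in $\C$ is recognised by a general VASS whose ambiguity is not $2^{\Omega(n)}$, then the $\C$-problem is undecidable.
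\item Let $k\ge1$. If every language in $\C$ is recognised by a general VASS whose ambiguity is not $\Omega(n^k)$, then the $\C$-problem is undecidable even for inputs of ambiguity $O(n^k)$.
\end{enumerate}
\end{theorem}

The theorem of~\cite{CO} is the case of constant ambiguity, coverability acceptance and no $\varepsilon$-transitions. Both thresholds in Theorem~\ref{thm:amb} are optimal, as the following dichotomy shows.

\begin{corollary}\label{cor:dichotomy}
Let $f\colon\N\to[1,\infty)$ and let $\mathcal V$ be any family of general VASSs which includes all $1$-VASSs. Consider the question whether a given $1$-VASS is equivalent to a member of $\mathcal V$ of ambiguity $O(f)$.
\begin{enumerate}
\item If $f=2^{\Omega(n)}$, the answer is always yes. Otherwise the question is undecidable.
\item For inputs of ambiguity $O(n^k)$, where $k\ge1$, the answer is always yes if $f=\Omega(n^k)$. Otherwise the question is undecidable for such inputs.
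\end{enumerate}
\end{corollary}

Theorem~\ref{thm:greibach} also applies to classes which are not defined by ambiguity.

\begin{corollary}\label{cor:other}
Each of the following properties of the language of a given $1$-VASS is undecidable:
\begin{itemize}
\item being recognised by a history-deterministic VASS,
\item being recognised by a history-deterministic $1$-VASS,
\item being deterministic context-free,
\item having a context-free complement.
\end{itemize}
\end{corollary}

Greibach's theorem is usually stated for right quotients, and for context-free languages the side does not matter. Our last result shows that for $1$-VASSs it does. It also shows that the closure assumption in the second part of Theorem~\ref{thm:greibach} cannot be dropped.

\begin{theorem}\label{thm:right}
There is a class $\C$ with a decidable $\C$-problem which contains all regular languages, is closed under right quotients and does not contain all $1$-VASS languages.
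\end{theorem}

\myparagraph{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the results we use. Section~\ref{sec:tools} describes the runs of VASSs which are not exponentially ambiguous, and Section~\ref{sec:expr} uses this description to separate the degrees of ambiguity. Section~\ref{sec:undec} contains the reduction, which is independent of the two preceding sections, and derives Theorems~\ref{thm:greibach} and~\ref{thm:amb} with their corollaries. Section~\ref{sec:right} proves Theorem~\ref{thm:right}, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Basic notions}
We write $[m]$ for $\{1,\dots,m\}$. Vectors are compared, and their maxima are taken, coordinatewise. The notation $f=\Omega(g)$ means that for some $c>0$ we have $f(n)\ge c\,g(n)$ for all large $n$, and $2^{\Omega(n)}$ is read accordingly. We use the lemmas of Dickson and Higman, and the fact that two commuting words are powers of a common word.

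\myparagraph{Vector Addition Systems with States}
A general VASS of dimension $d$ is a tuple $V=(\Sigma,Q,\delta,I,F)$. Here $Q$ is a finite set of states, $\delta\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\Z^d\times Q$ is a finite set of transitions, and $I,F$ are finite sets of configurations $q(c)\in Q\times\N^d$. By $\|V\|$ we denote the largest absolute value of a number in a transition.

A \emph{path} is a word $\pi\in\delta^*$ in which each transition starts in the state where the previous one ends. It is a \emph{loop} if it ends in the state where it starts. It reads a word $\lab(\pi)\in\Sigma^*$, and its effect $\eff(\pi)$ is the sum of its vectors. Its \emph{guard} $\grd(\pi)$ is the least $c\in\N^d$ such that $c+\eff(\pi')\ge0$ for all prefixes $\pi'$ of $\pi$. A \emph{run} consists of a configuration $q(c)$ and a path $\pi$ from $q$ with $c\ge\grd(\pi)$.

The \emph{summary} of a nonempty path is the tuple formed by its first state, last state, guard and effect. If a factor of a run is replaced by a path with the same summary, the result is a run with the same first and last configurations.

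\myparagraph{Languages and ambiguity}
An accepting run starts in $I$. Under \emph{reachability} acceptance it ends in $F$. Under \emph{coverability} acceptance it ends in some $q(c)$ such that $c\ge c'$ for some $q(c')\in F$. The language $L(V)$ consists of the words read by accepting runs. The ambiguity $\amb_V(n)\in\N\cup\{\infty\}$ is the largest number of accepting runs over one word of length at most $n$.

By a \emph{$1$-VASS} we always mean an $\varepsilon$-free VASS of dimension one with coverability acceptance. It \emph{accepts by states} if all counter values in $F$ are zero. It is in \emph{normal form} if moreover $I=\{q_0(0)\}$. Any $1$-VASS can be put in normal form using a fresh initial and a fresh final state: the first transition also adds the initial value, and the last one also subtracts the final value. The fresh initial state is accepting if the empty word is accepted. This multiplies the ambiguity by at most $|F|$.

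\myparagraph{Regular approximation}
Czerwi\'nski, Hofman and Zetzsche~\cite[Theorem~3.1]{CHZ} proved that the language of a vector addition system with $\varepsilon$-transitions and reachability acceptance has a regular superset whose factors satisfy the same \emph{unboundedness predicates}. By standard simulations this covers all general VASSs. Having every word of $X^*$ as a factor, for a fixed set $X$, is such a predicate~\cite[Section~4, ``Factor inclusion'']{CHZ}. We need only the case $X=\{z\}$.

\begin{theorem}[\cite{CHZ}]\label{thm:chz}
For the language $L$ of any general VASS there is a regular language $R\supseteq L$ with the following property. For every word $z$, if each power of $z$ is a factor of a word in $R$, then each power of $z$ is a factor of a word in $L$.
\end{theorem}

\section{Tools for separating degrees of ambiguity}\label{sec:tools}

A trim finite automaton is exponentially ambiguous exactly when it has two different loops on one state which read the same word~\cite{WS}. In a VASS the counters may prevent us from exchanging such loops. Lemmas~\ref{lem:adian} and~\ref{lem:pump} overcome this difficulty and lead to our main tool, Lemma~\ref{lem:structure}.

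\subsection{Interchangeable paths}

The first lemma is essentially Adian's identity for the bicyclic monoid~\cite{Adian}.

\begin{lemma}\label{lem:adian}
If $\alpha,\beta$ are nonempty loops on the same state with the same effect, then the paths $\alpha\beta\alpha\alpha\beta$ and $\alpha\beta\beta\alpha\beta$ have the same summary.
\end{lemma}

\begin{proof}
Only the guards need to be compared. Let $e$ be the common effect. For $\gamma_j\in\{\alpha,\beta\}$, the guard of $\gamma_0\cdots\gamma_4$ is $\max_j(\grd(\gamma_j)-je)$. We have
\begin{align*}
\grd(\alpha)-2e&\le\max(\grd(\alpha),\ \grd(\alpha)-3e),\\
\grd(\beta)-2e&\le\max(\grd(\beta)-e,\ \grd(\beta)-4e).
\end{align*}
So for both paths the term $j=2$ can be omitted, and the remaining terms coincide.
\end{proof}

The second lemma fits many interchangeable factors into a run of linear length. It uses the ordering of runs due to Jan\v{c}ar~\cite{Jancar} and Leroux, see~\cite{LS}.

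\begin{lemma}\label{lem:pump}
Let $\alpha\ne\beta$ be paths of a general VASS $V$ which have the same length and summary and read the same word. If each power of $\alpha$ is a factor of an accepting run, then $\amb_V=2^{\Omega(n)}$.
\end{lemma}

\begin{proof}
Choose accepting runs $\rho_1,\rho_2,\dots$ such that for $i<j$ the run $\rho_j$ has more than $|\rho_i|$ disjoint occurrences of $\alpha$. After passing to a subsequence, they all start in the same configuration and end in the same state. We may also assume that their last vectors are equal under reachability acceptance, and non-decreasing under coverability acceptance.

View a run as a word of pairs $(c,t)$, where $t$ is a transition and $c$ is the vector from which it is fired. Put $(c,t)\le(c',t')$ if $c\le c'$ and $t=t'$. By the lemmas of Dickson and Higman, some $\rho=\rho_i$ embeds into some $\rho'=\rho_j$ with $i<j$. Let $\rho=t_1\cdots t_r$ visit the configurations $q_0(c_0),\dots,q_r(c_r)$. The embedding gives a factorisation
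\[
\rho'=\sigma_0t_1\sigma_1\cdots t_r\sigma_r
\]
and vectors $v_0,\dots,v_{r+1}\ge0$ such that $\sigma_s$ leads from $q_s(c_s+v_s)$ to $q_s(c_s+v_{s+1})$. Here $v_0=0$, and under reachability acceptance also $v_{r+1}=0$.

Let $m\ge1$. The path $\sigma_s^m$ leads from $q_s(c_s+mv_s)$ to $q_s(c_s+mv_{s+1})$. Indeed, after $l<m$ copies of $\sigma_s$ the vector is $c_s+(m-l)v_s+lv_{s+1}\ge c_s+v_s$, so the next copy can be fired. Hence $\sigma_0^mt_1\sigma_1^m\cdots t_r\sigma_r^m$ is an accepting run of length at most $m|\rho'|$.

As $\rho'$ has more than $r$ disjoint occurrences of $\alpha$, one of them lies inside some $\sigma_s$. So the new run has $m$ disjoint occurrences of $\alpha$. Replacing any subset of them by $\beta$ gives $2^m$ different accepting runs over one word. Thus $\amb_V(m|\rho'|)\ge2^m$, and the lemma follows since $\amb_V$ is non-decreasing.
\end{proof}

\subsection{Decomposition of runs}

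\begin{lemma}\label{lem:structure}
Let $V$ be a general VASS whose ambiguity is not $2^{\Omega(n)}$. There are $N\ge1$ and a set $P$ of nonempty paths, closed under taking nonempty factors, such that:
\begin{enumerate}
\item the path of each accepting run is a concatenation of at most $N$ paths from $P$;
\item each nonempty word $u$ is read by at most $N$ paths from $P$, all of length at most $N|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L(V)\neq\emptyset$. The paths of accepting runs form a language $L\subseteq\delta^*$. It is the language of the general VASS obtained from $V$ by labelling each transition with itself. Take $R$ from Theorem~\ref{thm:chz}. The set of all paths is regular and includes $L$, so after intersecting with it we may assume that $R$ consists of paths.

Let $B$ be a partial deterministic automaton for $R$ in which every state lies on an accepting walk, and let $s$ be its number of states. Every walk of $B$ is labelled by a path of $V$, and we identify walks from a given state with their labels. Let $P$ consist of all single transitions and all nonempty walks which stay within one strongly connected component of $B$. This set is closed under nonempty factors, and Condition~1 holds for any $N\ge2s$. For Condition~2 we need the following claim.

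\begin{claim}\label{clm:commute}
Let $\pi,\pi'$ be closed walks on the same state of $B$. If the words $\lab(\pi)$ and $\lab(\pi')$ commute, then $\pi$ and $\pi'$ are powers of a common word.
\end{claim}

\begin{proof}
Otherwise $\alpha=\pi\pi'$ and $\beta=\pi'\pi$ are different. They have the same length and effect and read the same word. All their concatenations are paths, so they are loops on one state of $V$. Each power of $z=\alpha\beta\alpha\alpha\beta$ is a factor of a word in $R$, hence of a word in $L$. By Lemma~\ref{lem:adian}, the paths $z$ and $\alpha\beta\beta\alpha\beta$ satisfy the assumptions of Lemma~\ref{lem:pump}. This contradicts the assumption on $V$.
\end{proof}

Consider a component which contains a walk reading $u\ne\varepsilon$. Each of its states lies on a closed walk $\pi'$ with $\lab(\pi')\ne\varepsilon$. Hence the component has no nonempty closed walk $\pi$ with $\lab(\pi)=\varepsilon$: by Claim~\ref{clm:commute}, $\pi$ and $\pi'$ would be powers of a common word, which is impossible. So a walk in this component has fewer than $s$ consecutive $\varepsilon$-transitions. If it reads $u$, its length is at most $2s|u|$.

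Now let $\pi_1,\pi_2$ be walks in this component which have the same endpoints and read $u$. Let $\gamma$ be a walk back to their first state. By Claim~\ref{clm:commute}, $\pi_1\gamma$ and $\pi_2\gamma$ are powers of a common word. They read the same nonempty word, so the exponents are equal and $\pi_1=\pi_2$. Thus at most $s^2+|\delta|$ paths from $P$ read $u$, and we can take $N=2s^2+|\delta|$.
\end{proof}

As a by-product we get a gap of the kind known for finite automata~\cite{WS} and context-free grammars~\cite{Wich}.

\begin{corollary}
Under either acceptance condition, the ambiguity of an $\varepsilon$-free VASS is polynomially bounded or is $2^{\Omega(n)}$.
\end{corollary}

\begin{proof}
Suppose it is not $2^{\Omega(n)}$. By Lemma~\ref{lem:structure}, an accepting run over a word is determined by its initial configuration, a division of the word into at most $N$ nonempty factors, and one of at most $N$ paths for each factor.
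\end{proof}

\section{Expressiveness}\label{sec:expr}

\subsection{Languages of high ambiguity}

Our separating languages follow the pattern of Greibach's hardest context-free language~\cite{G73}. They use four letters $a,b,\diamond,\#$. If $\Sigma$ is smaller, these symbols stand for four different words of length two, which affects only constant factors below.

An \emph{option} is a word over $\{a,b\}$. A \emph{menu} is a word $o_1{\diamond}\,o_2{\diamond}\cdots o_r{\diamond}\,\#$, where $r\ge1$ and the $o_i$ are options. Let $K_\infty$ consist of those concatenations of menus in which one option can be selected from each menu so that the following holds: every prefix of the concatenation of the selected options has at least as many letters $a$ as letters $b$. For $k\ge1$, let $K_k$ consist of the words of $K_\infty$ in which at most $k$ menus have more than one option.

A $1$-VASS recognises $K_\infty$ by guessing the selection. Inside selected options it adds $1$ on $a$ and subtracts $1$ on $b$. It has at most one run per selection. Its product with a deterministic finite automaton recognises $K_k$ with ambiguity $O(n^k)$. The next lemma shows that these VASSs are asymptotically optimal.

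\begin{lemma}\label{lem:lower}
Let $V$ be a general VASS and let $w$ be a word. If $w^{-1}L(V)=K_\infty$, then $\amb_V=2^{\Omega(n)}$. If $w^{-1}L(V)=K_k$, then $\amb_V=\Omega(n^k)$.
\end{lemma}

The idea is to find two lists of options which the paths from Lemma~\ref{lem:structure} cannot tell apart. Wherever the difference between the lists matters, an accepting run has to pass from one such path to the next.

\begin{proof}
If $\amb_V=2^{\Omega(n)}$, there is nothing to prove. Otherwise take $N$ and $P$ from Lemma~\ref{lem:structure}, and let $d$ be the dimension of $V$.

\myparagraph{Two lists of the same type}
The \emph{type} of a nonempty word is the set of summaries of the paths from $P$ which read it. By Condition~2 of Lemma~\ref{lem:structure}, the words of length at most $\ell$ have at most
\[
\bigl(1+|Q|^2(2N\ell\|V\|+1)^{2d}\bigr)^N
\]
different types. This is polynomial in $\ell$. For a nonempty set $S\subseteq[m]$, let $u_S$ be the concatenation of the words $b^ia^{2i}\diamond$ for $i\in S$, in increasing order. There are $2^m-1$ such words, each of length at most $m(3m+1)$. So for large $m$ there are $S\ne T$ such that $u_S$ and $u_T$ have the same type. Fix them and, swapping them if necessary, fix $i\in S\setminus T$.

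\myparagraph{Test words}
In the case of $K_\infty$ put $k=N$. For $r\ge1$ and $X\subseteq[k]\times[r]$ define
\[
W(X)=w\prod_{j=1}^{k}\bigl(a^i{\diamond}\#\ \ x_{j,1}\cdots x_{j,r}\#\ \ b^{2i}{\diamond}\#\bigr),
\qquad
x_{j,l}=\begin{cases}u_S&\text{if }(j,l)\in X,\\ u_T&\text{otherwise.}\end{cases}
\]
We call the pairs $(j,l)$ \emph{slots} and the sets $\{j\}\times[r]$ \emph{rows}. Suppose that a group of three menus is entered with counter value $0$, and that $b^{i'}a^{2i'}$ is selected in its middle menu. Executing this option requires $i'\le i$ and leaves the value $i+i'$. The third menu then requires $i'\ge i$. So the only possible selection is $i'=i$, and it brings the counter back to $0$. This option occurs in $u_S$ and not in $u_T$. Therefore
\begin{equation}\label{eq:rows}
W(X)\in L(V)\iff X\text{ meets every row.}
\end{equation}

\myparagraph{Critical slots}
Let $\rho$ be an accepting run over $W(X)$. The \emph{segment} of a slot $(j,l)$ is the factor of $\rho$ from the transition reading the first letter of $x_{j,l}$ to the transition reading its last letter. A slot is \emph{critical} for $\rho$ if its segment is not in $P$. The segments are disjoint and $P$ is closed under nonempty factors. So by Condition~1 of Lemma~\ref{lem:structure}, every accepting run has fewer than $N$ critical slots.

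Let $Y\subseteq[k]\times[r]$ agree with $X$ on the critical slots of $\rho$. In each slot where $X$ and $Y$ differ, we can replace the segment by a path with the same summary which reads the other word, since $u_S$ and $u_T$ have the same type. We obtain an accepting run $\rho[Y]$ over $W(Y)$. The segments of the remaining slots do not change, so every slot critical for $\rho$ is critical for $\rho[Y]$.

Call $X$ a \emph{transversal} if it has exactly one slot in each row. For each transversal fix an accepting run $\rho_X$ over $W(X)$. Every slot of $X$ is critical for $\rho_X$. Otherwise, removing that slot from $X$ would give a set $Y$ which misses a row although $W(Y)$ is accepted, against~\eqref{eq:rows}. Hence $k<N$. In the case of $K_\infty$ this is a contradiction, which proves the first statement.

\myparagraph{Counting runs}
Choose $Y\subseteq[k]\times[r]$ uniformly at random. For each of the $r^k$ transversals $X$, the set $Y$ agrees with $X$ on the critical slots of $\rho_X$ with probability at least $2^{-N}$. So some $Y$ does this for at least $2^{-N}r^k$ transversals. Each of them gives an accepting run $\rho_X[Y]$ over $W(Y)$ whose critical slots include $X$. A run has fewer than $N$ critical slots, so it arises from at most $2^N$ transversals.

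Thus $W(Y)$ has at least $4^{-N}r^k$ accepting runs. Its length is at most $Cr$ for a constant $C$ independent of $r$. Hence $\amb_V(Cr)\ge4^{-N}r^k$ for all $r\ge1$, which gives $\amb_V=\Omega(n^k)$.
\end{proof}

\subsection{Reducing exponential ambiguity}

The constant hidden in $2^{\Omega(n)}$ necessarily depends on the VASS.

\begin{lemma}\label{lem:speedup}
For every $1$-VASS $A$ and every $\eta>0$ there is an equivalent $1$-VASS of ambiguity at most $2^{\eta n}$.
\end{lemma}

\begin{proof}
Let $A$ be in normal form and let $m\ge2$. We simulate $A$ in blocks of $m$ letters, guessing only the summary of the path in each block. The new states are triples $(p,u,r)$, where $p\in Q$, $u$ is a word of length less than $m$, and $0\le r\le2m\|A\|$, with $r=0$ unless $u=\varepsilon$. The configuration $(p,u,r)(c)$ represents $A$ in $p(c+r)$ with $u$ still to be processed. The initial configuration is $(q_0,\varepsilon,0)(0)$. From $(p,u,r)$ there are the following transitions over a letter $x$.
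\begin{itemize}
\item If $|ux|<m$, there is one transition. It has effect $r$ and leads to $(p,ux,0)$.
\item If $|ux|=m$, then $r=0$. For each summary $(p,q,g,e)$ of a path of $A$ reading $ux$, there is a transition with effect $-g$ to $(q,\varepsilon,g+e)$.
\end{itemize}
We make $(p,u,r)(c)$ final for the least $c$, if any, such that $A$ accepts $u$ from $p(c+r)$.

After each complete block the reachable configurations represent exactly those of $A$, so the language is $L(A)$. A choice is made once per block, among at most $Cm^2$ summaries, where $C$ depends only on $A$. So the ambiguity is at most $(Cm^2)^{n/m}$, which is at most $2^{\eta n}$ when $m$ is large.
\end{proof}

\section{Proof of Theorems~\ref{thm:greibach} and~\ref{thm:amb}}\label{sec:undec}

We reduce from the halting problem for deterministic two-counter machines~\cite{Minsky}. Such a machine $M$ has counters $x,y$, an initial state $s_0$ and a halting state $s_h\ne s_0$ with no outgoing transitions. Each transition increments, decrements or zero-tests one counter, and each configuration has at most one successor. It is undecidable whether $M$ \emph{halts}, that is, reaches $s_h$ from $s_0(0,0)$.

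Greibach's reduction produces one language, which equals a fixed regular language when the machine does not halt. This cannot work here, as equality with a given regular language is decidable for $1$-VASSs. We produce two languages instead and compare the two answers.

\begin{lemma}\label{lem:reduction}
Let $A$ be a $1$-VASS over $\Sigma$. Given a two-counter machine $M$, one can compute $1$-VASSs $A_0,A_1$ over $\Sigma$, accepting by states and of ambiguity $O(n+\amb_A(n))$, such that:
\begin{enumerate}
\item if $M$ does not halt, then $L(A_0)=L(A_1)$;
\item if $M$ halts, then $L(A_0)$ is regular and $L(A)$ is a left quotient of $L(A_1)$.
\end{enumerate}
\end{lemma}

Here is an overview of the proof. We turn $M$ into a lossy machine with a budget counter and restarts, a standard device~\cite{Mayr,Schnoebelen}. The VASS $A_0$ detects errors in reversed encodings of lossy computations, as in~\cite{AY,CO}. The VASS $A_1$ may in addition check that the computation ends with a halting simulation in which nothing was lost. On a correct encoding this check can only succeed with counter value exactly zero, so the same counter can then be used to run $A$.

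\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
The lossy machine has configurations $s(c)$, where $s$ is a state of $M$ and $c=(x,y,z)\in\N^3$. The \emph{size} of the configuration is $|c|=x+y+z$. The \emph{rules} are the transitions of $M$ and, for each state $s$, a \emph{restart} from $s$ to $s_0$. Each rule $t$ has an affine map $g_t$:
\[
g_t(x,y,z)=\begin{cases}
(x\pm1,\ y,\ z\mp1)&\text{if $t$ increments or decrements $x$,}\\
(x,\ y\pm1,\ z\mp1)&\text{if $t$ increments or decrements $y$,}\\
(x,\ y,\ z)&\text{if $t$ is a zero test,}\\
(0,\ 0,\ x+y+1)&\text{if $t$ is a restart.}
\end{cases}
\]
A rule $t$ from $s$ to $s'$ allows a step from $s(c)$ to $s'(c')$ whenever $0\le c'\le g_t(c)$ and, if $t$ is a zero test, the tested counter is zero in $c$. The step is \emph{lossless} if $c'=g_t(c)$. A \emph{computation} is a finite sequence of steps from $s_0(0,0,0)$.

The restarts divide a computation into \emph{rounds}, and each round begins in some $s_0(0,0,b)$. Within a round the size never increases, and a step which preserves the size is lossless. This gives the following property.
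\begin{itemize}
\item[$(*)$] If $s(x,y,z)$ has the same size as the first configuration of its round, then $M$ reaches $s(x,y)$ from $s_0(0,0)$.
\end{itemize}
Call a computation \emph{successful} if it contains a restart, ends in the state $s_h$, and the first and last configurations of its last round have the same size.

\begin{claim}\label{clm:lossy}
A successful computation exists if and only if $M$ halts. If $M$ halts, then only finitely many configurations occur in computations.
\end{claim}

\begin{proof}
If there is a successful computation, then $M$ halts by~$(*)$. Suppose that $M$ halts, and let $H$ be the largest value of $x+y$ on its run.

From $s_0(0,0,b)$ with $b\le H$ we can follow $M$ losslessly until $x+y$ first equals $b$, and then restart to $s_0(0,0,b+1)$. So we can reach $s_0(0,0,H+1)$. From there we can follow the whole run of $M$ losslessly, which gives a successful computation.

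Next we show by induction that every round begins with size at most $H+1$. This is true of the first round. Let a round begin with such a size and end in $s(x,y,z)$. If $x+y\ge H+1$, then the size has not dropped, so $M$ reaches $s(x,y)$ by~$(*)$. This contradicts the choice of $H$. Hence $x+y\le H$, and the next round begins with size at most $H+1$. Thus all sizes are at most $H+1$.
\end{proof}

Let $\Gamma$ consist of the rules and three letters $\mathsf X,\mathsf Y,\mathsf Z$, and let $\$\notin\Gamma$. For $c=(x,y,z)$ put $\langle c\rangle=\mathsf X^x\mathsf Y^y\mathsf Z^z$. A computation with vectors $c_0,\dots,c_m$ and rules $t_1,\dots,t_m$ is encoded by the word
\begin{equation}\label{eq:enc}
\langle c_m\rangle\,t_m\,\langle c_{m-1}\rangle\cdots t_1\,\langle c_0\rangle\,\$.
\end{equation}
A word of the form~\eqref{eq:enc} is \emph{well formed} if $c_0=0$, the rules $t_1,\dots,t_m$ form a path from $s_0$, and for each zero test $t_j$ the tested counter is zero in $c_{j-1}$. The well-formed words form a regular language.

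Let $\Bad$ be the set of words in $\Gamma^*\$$ which encode no computation. Let $D$ be the set of well-formed words in which $t_m$ leads to $s_h$, some $t_j$ is a restart, and $|c_m|\ge|c_j|$ for the largest such $j$. In a computation we always have $|c_m|\le|c_j|$ for this $j$. So $D\setminus\Bad$ is exactly the set of encodings of successful computations.

\begin{claim}\label{clm:vass}
One can compute a $1$-VASS for $\Bad$ of ambiguity $O(n)$, and an unambiguous $1$-VASS for $D$, both in normal form. The accepting run of the latter over any word of $D\setminus\Bad$ ends with counter value $0$.
\end{claim}

\begin{proof}
A deterministic finite automaton handles the words of $\Gamma^*\$$ which are not well formed. A well-formed word is in $\Bad$ if and only if
\[
c_j[i]\ge g_{t_j}(c_{j-1})[i]+1
\]
for some $j\in[m]$ and some coordinate $i\in[3]$. We have $g_{t_j}(c)[i]=\lambda\cdot c+\mu$, where $\lambda\in\{0,1\}^3$ and $\mu\in\{-1,0,1\}$ depend only on $t_j$ and $i$. The VASS guesses $j$ and $i$. It adds $c_j[i]$ while reading $\langle c_j\rangle$, subtracts $\mu+1$ on $t_j$, and subtracts $\lambda\cdot c_{j-1}$ while reading $\langle c_{j-1}\rangle$. All additions precede all subtractions, so the run survives exactly when the inequality holds. There are $O(n)$ possible guesses.

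For $D$, note that $j<m$ because $s_h\ne s_0$. The VASS adds $|c_m|$ while reading $\langle c_m\rangle$. It then guesses the block $\langle c_j\rangle$, subtracts $|c_j|$, and verifies that this block is followed by the leftmost restart in the word. The other conditions are regular. At most one guess is correct, and the final counter value is $|c_m|-|c_j|$. For a successful computation this value is $0$.
\end{proof}

Since $|\Sigma|\ge2$, there is a morphism $h$ which maps the letters of $\Gamma\cup\{\$\}$ to distinct words over $\Sigma$ of one common length. Every word over $\Sigma$ has at most one prefix in $h(\Gamma^*\$)$. A VASS can decode $h$ in its states without changing the number of runs.

Let $A_0$ be the resulting $1$-VASS for $h(\Bad)\Sigma^*$. Put $A$ in normal form. Let $A'$ simulate the VASS for $D$ on the decoded input and, when that VASS accepts, enter the initial state of $A$ with the current counter value. Its accepting states are those of $A$. Let $A_1$ be the disjoint union of $A_0$ and $A'$. The ambiguity bounds follow from Claim~\ref{clm:vass}.

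Suppose that $M$ does not halt. Then $D\subseteq\Bad$ by Claim~\ref{clm:lossy}. Hence $L(A')\subseteq h(D)\Sigma^*\subseteq L(A_0)$, and so $L(A_1)=L(A_0)$.

Suppose that $M$ halts. By Claim~\ref{clm:lossy}, the computations are the walks from a fixed vertex in a finite graph. So their encodings form a regular language, and therefore $\Bad$ and $L(A_0)$ are regular. By the same claim there is a word $e\in D\setminus\Bad$. No word with prefix $h(e)$ is in $L(A_0)$. By Claim~\ref{clm:vass}, on such a word $A'$ enters $A$ exactly after reading $h(e)$, and it does so with counter value $0$. Hence $h(e)^{-1}L(A_1)=L(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greibach}]
Fix a $1$-VASS $A$ whose language is not a left quotient of any language in $\C$. Given $M$, compute $A_0$ and $A_1$ as in Lemma~\ref{lem:reduction}. Then
\[
M\text{ halts}\iff L(A_0)\in\C\ \text{ and }\ L(A_1)\notin\C.
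\]
The implication from left to right follows from the second item of the lemma, and the converse from the first. So two calls to an algorithm for the $\C$-problem would decide halting. If $\C$ is closed under left quotients, any $1$-VASS with language outside $\C$ can serve as $A$. If there is no such $1$-VASS, the answer to the $\C$-problem is always yes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amb}]
In the first case, $K_\infty$ is not a left quotient of any language in $\C$ by Lemma~\ref{lem:lower}, so Theorem~\ref{thm:greibach} applies. In the second case the same holds for $K_k$. We then run the reduction with a $1$-VASS $A$ for $K_k$ of ambiguity $O(n^k)$, so that $A_0$ and $A_1$ have ambiguity $O(n^k)$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The positive statement in the first item is Lemma~\ref{lem:speedup}. In the second item the input itself is the required VASS. For the negative statements, apply Theorem~\ref{thm:amb} to the class of languages of members of $\mathcal V$ of ambiguity $O(f)$. It contains all regular languages because $f\ge1$.
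\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
Recall that an $\varepsilon$-free VASS accepting by states is history-deterministic if some strategy, choosing transitions letter by letter, builds an accepting run over every word of its language. These languages are closed under left quotients: for a nonempty quotient by $w$, start from the configuration which the strategy reaches on $w$. The $1$-VASS language $\{a,b\}^*\{a^nb^m\mid n\ge1,\ m\le n\}$ is not recognised by such a VASS of any dimension~\cite[Section~3.1]{BPT}. Theorem~\ref{thm:greibach} now gives the first two items.

The languages with a context-free complement are closed under left quotients and include the deterministic context-free languages. They do not include the $1$-VASS language $\{a^nb^ma^l\mid n,m,l\ge1,\ n\ge m\text{ or }m\ge l\}$, since $\{a^nb^ma^l\mid 1\le n<m<l\}$ is not context-free. This gives the last two items.
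\end{proof}

\section{Deciding a property closed under right quotients}\label{sec:right}

This section proves Theorem~\ref{thm:right}. We use two known results. First, the Parikh image of a context-free language is effectively semilinear~\cite{Parikh}. Second, universality of $1$-VASSs is decidable~\cite{JEM}. Hence so is the inclusion of a regular language $R$ in a $1$-VASS language $U$, as it is the universality of $U\cup(\Sigma^*\setminus R)$.

Fix two letters $a,b\in\Sigma$. Call a language \emph{triangular} if it contains words $a^nb^m$ with arbitrarily large $m$, but none with $m>n$. Let $\C$ be the class of languages which have no triangular right quotient. This class is closed under right quotients. By pumping the letters $b$ we see that no regular language is triangular, so $\C$ contains all regular languages. It does not contain the $1$-VASS language $\{a^nb^m\mid m\le n\}$. It remains to decide the $\C$-problem.

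Let $A$ be a $1$-VASS in normal form. For a state $q$, let $T_q$ be the set of triples $(n,m,c)$ such that $A$ can reach $q(c)$ by reading $a^nb^m$. The words $a^nb^m\#^c$ with $(n,m,c)\in T_q$ form an effectively context-free language, so $T_q$ is effectively semilinear. We can therefore compute the following elements of $\N\cup\{-\infty,+\infty\}$, where $\sup\emptyset=-\infty$:
\[
\alpha_q=\sup\{c\mid(n,m,c)\in T_q,\ m>n\},\qquad
\beta_q=\inf_{m_0}\ \sup\{c\mid(n,m,c)\in T_q,\ m\ge m_0\}.
\]
Let $L(q,c)$ be the language accepted from $q(c)$. It grows with $c$. Put $L(q,-\infty)=\emptyset$ and $L(q,+\infty)=\bigcup_cL(q,c)$. The last language is regular, as it is obtained by ignoring the counter. By the definitions, $L(A)w^{-1}$ is triangular if and only if
\[
w\in\bigcup_qL(q,\beta_q)\qquad\text{and}\qquad w\notin U:=\bigcup_qL(q,\alpha_q).
\]

\begin{claim}\label{clm:alpha}
If $\beta_q\in\N$, then $\alpha_q\ge\beta_q$.
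\end{claim}

\begin{proof}
Let $m_0$ attain the infimum defining $\beta_q$. There are runs to $q(\beta_q)$ over words $a^nb^m$ with arbitrarily large $m\ge m_0$. Such a run has no loop of positive effect inside either of its two blocks, since repeating the loop would give a final value above $\beta_q$.

Consequently, within a block the counter never exceeds its value at the start of the block by more than $|Q|\cdot\|A\|$. Otherwise it would reach a new maximum more than $|Q|$ times, twice in the same state, which gives a loop of positive effect. So the counter is at most $2|Q|\cdot\|A\|$ throughout the run. For large $m$, some configuration repeats within the block of letters $b$. Repeating the part between its two occurrences gives a run to $q(\beta_q)$ over $a^nb^{m'}$ with $m'>n$.
\end{proof}

By Claim~\ref{clm:alpha}, we have $L(q,\beta_q)\subseteq U$ unless $\beta_q=+\infty$. Hence $L(A)\in\C$ if and only if
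\[
\bigcup_{q\,:\,\beta_q=+\infty}L(q,+\infty)\subseteq U.
\]
The left side is effectively regular and $U$ is effectively a $1$-VASS language, so this inclusion is decidable. This proves Theorem~\ref{thm:right}.

\section{Future research}\label{sec:future}

\myparagraph{Boundedly-ambiguous inputs}
Our reduction produces VASSs whose ambiguity may be linear. Theorem~\ref{thm:greibach} does not extend to boundedly-ambiguous inputs, because regularity is decidable for them~\cite{CO}. We do not settle the questions raised in~\cite{CO} about such inputs, for instance whether one can decide if a $k$-ambiguous VASS has a $(k-1)$-ambiguous equivalent.

\myparagraph{Degrees of undecidability}
All the undecidable problems above are at least as hard as the halting problem under Turing reductions. For regularity this is exact, since one can search for an equivalent finite automaton. We do not know whether the $1$-VASSs with a deterministic, an unambiguous or a polynomially ambiguous equivalent are recursively enumerable as well.

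\begin{thebibliography}{99}
\small

\bibitem{Adian}
S.~I. Adian. Defining relations and algorithmic problems for groups and semigroups. \emph{Proc. Steklov Inst. Math.}, 85, 1966.

\bibitem{AY}
S.~Almagor and A.~Yeshurun. Determinization of one-counter nets. In \emph{CONCUR 2022}, LIPIcs 243, article 18.

\bibitem{BPT}
S.~Bose, D.~Purser, and P.~Totzke. History-deterministic vector addition systems. In \emph{CONCUR 2023}, LIPIcs 279, article 18. arXiv:2305.01981.

\bibitem{CFH}
W.~Czerwi\'nski, D.~Figueira, and P.~Hofman. Universality problem for unambiguous VASS. In \emph{CONCUR 2020}, LIPIcs 171, article 36.

\bibitem{CH}
W.~Czerwi\'nski and P.~Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. \emph{Log. Methods Comput. Sci.}, 21(1), 2025.

\bibitem{CHZ}
W.~Czerwi\'nski, P.~Hofman, and G.~Zetzsche. Unboundedness problems for languages of vector addition systems. In \emph{ICALP 2018}. Numbering as in arXiv:1802.06683.

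\bibitem{CL}
W.~Czerwi\'nski and S.~Lasota. Regular separability of one counter automata. \emph{Log. Methods Comput. Sci.}, 15(2), 2019.

\bibitem{CO}
W.~Czerwi\'nski and {\L}.~Orlikowski. Languages of boundedly-ambiguous vector addition systems with states. In \emph{CONCUR 2025}, LIPIcs 348, article 13. arXiv:2504.07669.

\bibitem{G68}
S.~A. Greibach. A note on undecidable properties of formal languages. \emph{Math. Syst. Theory}, 2(1):1--6, 1968.

\bibitem{G73}
S.~A. Greibach. The hardest context-free language. \emph{SIAM J. Comput.}, 2(4):304--310, 1973.

\bibitem{Jancar}
P.~Jan\v{c}ar. Decidability of a temporal logic problem for Petri nets. \emph{Theor. Comput. Sci.}, 74(1):71--93, 1990.

\bibitem{JEM}
P.~Jan\v{c}ar, J.~Esparza, and F.~Moller. Petri nets and regular processes. \emph{J. Comput. Syst. Sci.}, 59(3):476--503, 1999.

\bibitem{LS}
J.~Leroux and S.~Schmitz. Demystifying reachability in vector addition systems. In \emph{LICS 2015}.

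\bibitem{Mayr}
R.~Mayr. Undecidable problems in unreliable computations. \emph{Theor. Comput. Sci.}, 297(1--3):337--354, 2003.

\bibitem{Minsky}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Parikh}
R.~J. Parikh. On context-free languages. \emph{J. ACM}, 13(4):570--581, 1966.

\bibitem{Schnoebelen}
Ph.~Schnoebelen. Lossy counter machines decidability cheat sheet. In \emph{RP 2010}, LNCS 6227, pages 51--75.

\bibitem{WS}
A.~Weber and H.~Seidl. On the degree of ambiguity of finite automata. \emph{Theor. Comput. Sci.}, 88(2):325--349, 1991.

\bibitem{Wich}
K.~Wich. Exponential ambiguity of context-free grammars. In \emph{DLT 1999}. World Scientific, 2000.

\end{thebibliography}

\end{document}
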